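\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{parskip}
\usepackage[UKenglish]{babel}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\econst}{\mathrm{e}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[Pfaffian Tubes without Curvature]{Tubular Neighbourhoods of Pfaffian Sets without Curvature}
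\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lezeau--Lotz bound on the volume of tubular neighbourhoods of Pfaffian hypersurfaces, with the same constant. Curvature integrals, Crofton's formula and the Gauss map are replaced by one elementary inequality, which controls the connected components of the sections of a compact set when a line segment is added to the set. The proof does not need the hypersurface to be regular. The same inequality gives tube bounds for singular Pfaffian sets of any codimension, and reduces the width dependence for shallow sigmoid networks from $w^n$ to the optimal $w$.
\end{abstract}

\maketitle

\section{Introduction}
The zero set of a Pfaffian function resembles a real algebraic set in that its topology is bounded by a few integers, the format of the function. Lezeau and Lotz~\cite{LL26} showed that the format also bounds the volume of its tubular neighbourhoods, with an explicit constant. The aim of this paper is to give a simpler proof of their theorem.

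Consider a Pfaffian function $f\colon\R^n\to\R$ of format $(\alpha,\beta,s)$, with $\alpha,\beta\ge1$ and zero set $V$. Draw $X$ uniformly from a ball $B(p,\rho)$, let $\varepsilon>0$, and put $u=\varepsilon/\rho$. The main theorem of~\cite{LL26}, Theorem~3.9 there, states that if $0$ is a regular value of $f$, then
\begin{equation}\label{eq:LL}
\prob\{\dist(X,V)\le\varepsilon\}\le C_{\alpha,\beta,s,n}\bigl[(1+(\alpha+\beta)u)^n-(1+u)^n\bigr],
\end{equation}
where
\begin{equation}\label{eq:C}
C_{\alpha,\beta,s,n}=\frac{2^{\frac{s(s-1)}2+1}\beta}{\alpha+\beta-1}
\bigl[\beta+(n-1)(\alpha+\beta-2)+\min\{n,s\}\alpha\bigr]^s .
\end{equation}
Theorem~\ref{thm:main} below proves~\eqref{eq:LL}, and a slightly smaller bound, for every $f\not\equiv0$.

The idea is to build the tube one line segment at a time. A tube is a Minkowski sum with a ball, and a ball is a limit of sums of segments. Adding one segment to a compact set increases the integrated number of components of its $k$-dimensional sections by at most a multiple of the same quantity for $(k+1)$-dimensional sections (Lemma~\ref{lem:segment}). For convex sets this is an equality. We can therefore read off all constants from the case of a ball, where they are binomial coefficients. It then remains to count components, which Khovanskii's theorem does. Beyond that theorem, which is also the source of the constant in~\cite{LL26}, we use only Sard's theorem and basic analysis and convexity.

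The method has two further consequences, both left open in~\cite[Section~6]{LL26}. For a possibly singular Pfaffian set of codimension $c$, the probability in~\eqref{eq:LL} has an explicit bound of order $u^c$ (Corollary~\ref{cor:codim}). For a sigmoid network with one hidden layer of width $w$ and rational weights with lattice constant $L$, it is at most $4n^{3/2}Lwu$ (Theorem~\ref{thm:network}), where the earlier bound was $O_{n,L}(w^nu)$. The proof of~\eqref{eq:LL} depends on neither.

\subsection{Previous and related work}
The proof of~\eqref{eq:LL} in~\cite{LL26} follows the differential-geometric approach that starts with Weyl~\cite{Wey39} and was developed for algebraic sets in~\cite{BCL08,Lot15}. It takes from~\cite{Lot15} a tube estimate that combines three results: a bound on the volume by integrals of absolute curvature, a Crofton-type formula for these integrals, and a bound on total absolute curvature by the degree of the Gauss map. The estimate is then adapted to manifolds with boundary and localised using transverse spheres. A perturbation argument compares the Gauss degrees of $V$ with those of its open subsets, and a Hessian computation prepares the Gauss fibres for Khovanskii's theorem. None of these steps occurs here. Basu and Lerario~\cite{BL23} extended the approach to singular algebraic sets by approximation with polar varieties, a tool that they note is missing for more general definable sets.

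A second approach counts the components of affine sections. It goes back to the variations of Vitushkin~\cite{Vit55} and Ivanov~\cite{Iva75}, which Yomdin and Comte~\cite{YC04} apply to tame sets; Wongkew~\cite{Won93} and Zhang and Kileel~\cite{ZK25} give related slicing arguments. These works need no smoothness, but for hypersurfaces their constants are either unspecified or at least exponential in $n$ (see~\cite[Remark~1.2]{BL23}). They do not imply~\eqref{eq:LL}, whose leading term for a polynomial of degree $\beta$ is $2n\beta u$.

Our proof belongs to this second approach. The quantities $\mu_E$ below are Vitushkin's variations before averaging over directions, and counting only the components inside a ball is the idea behind his relative variations. Components were used to bound the area of planar Minkowski sums by Lekkerkerker~\cite{Lek53}, following a question of van der Corput. Burchard and Chambers~\cite{BC12} estimate parallel volumes of symmetrised sets by adding segments successively. The convex case of Lemma~\ref{lem:segment} and the approximation of a ball by sums of segments are classical~\cite{Sch14}. Proposition~\ref{prop:islands} is a form of the standard critical-point count~\cite{Mil64,GV04}, and the pair of levels $\pm\delta$ in its proof also appears in~\cite[Corollary~4.17]{LL26}. What is new, to our knowledge, is Lemma~\ref{lem:segment} for compact sets and sections of every dimension, and its iteration without loss in Theorem~\ref{thm:steiner}.

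\subsection{Structure of the paper}
Section~\ref{sec:pfaffian} states Khovanskii's theorem and deduces a component count. Section~\ref{sec:tubular} proves the segment inequality and the tube formula. Section~\ref{sec:networks} treats sigmoid networks, and Section~\ref{sec:conclusions} records two remaining questions.

\subsection{Notation and conventions}
Balls $B(p,\rho)$ are closed, $\omega_n$ is the volume of the unit ball in $\R^n$, and $\cZ(f)$ is the zero set of $f$. We put $T(A,\varepsilon)=\{x\colon\dist(x,A)\le\varepsilon\}$. Sums of sets are Minkowski sums, $[0,v]$ is the segment from $0$ to $v$, and a \emph{$k$-flat} is an affine subspace of dimension $k$. Lebesgue measure on the zero space is the unit mass, and $0\cdot\infty=0$.

The number of connected components of $A$ is $b_0(A)\in\N\cup\{\infty\}$. It does not increase on passing to a continuous image. A compact set has $b_0(A)\ge m\ge1$ if and only if it can be partitioned into $m$ nonempty compact sets, as one sees by repeatedly splitting a disconnected part.

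\section{Pfaffian functions and their zero sets}\label{sec:pfaffian}
Background for this section can be found in~\cite{Kho91,GV04}.

\subsection{Pfaffian functions}
\begin{definition}
Smooth functions $q_1,\dots,q_s\colon\R^n\to\R$ form a \emph{Pfaffian chain} of length $s\ge0$ and degree $\alpha$ if each $\partial_jq_i$ is a polynomial of degree at most $\alpha$ in $x,q_1,\dots,q_i$. A polynomial of degree at most $\beta$ in $x,q_1,\dots,q_s$ is a \emph{Pfaffian function} of degree $\beta$ and \emph{format} $(\alpha,\beta,s)$.
\end{definition}

We always take $\alpha,\beta\ge1$ and write $D=\alpha+\beta-1$. By the chain rule, the partial derivatives of such a function have degree $D$ with respect to the same chain, and an affine substitution of the variables preserves the format. Pfaffian functions are real analytic (see~\cite[Section~2]{LN26}); we use this only to know that $\cZ(f)$ is a null set when $f\not\equiv0$, which is clear if $0$ is a regular value.

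A solution of a square system of equations is \emph{non-degenerate} if the Jacobian matrix is invertible there.

\begin{theorem}[{Khovanskii~\cite[\S3.12, Corollary~5]{Kho91}}]\label{thm:khovanskii}
Suppose $g_1,\dots,g_k\colon\R^k\to\R$ have degrees $\beta_1,\dots,\beta_k\ge1$ with respect to one Pfaffian chain of length $s$ and degree $\alpha$. Then $g_1=\dots=g_k=0$ has at most
\[
2^{\frac{s(s-1)}2}\beta_1\cdots\beta_k\bigl(\beta_1+\dots+\beta_k-k+\min\{k,s\}\alpha+1\bigr)^s
\]
non-degenerate solutions.
\end{theorem}

See also~\cite[Theorem~3.1]{GV04}, and~\cite{LN26} for a direct proof. For the degrees $\beta,D,\dots,D$ the bound equals
\begin{equation}\label{eq:Nk}
N_k=N_k(\alpha,\beta,s):=2^{\frac{s(s-1)}2}\beta D^{k-1}\bigl[\beta+(k-1)(D-1)+\min\{k,s\}\alpha\bigr]^s .
\end{equation}

\subsection{Counting compact components}
An \emph{island} of a set is a nonempty, compact and relatively open subset.

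\begin{proposition}\label{prop:islands}
If $g\colon\R^k\to\R$ has format $(\alpha,\beta,s)$ and $k\ge1$, then $\cZ(g)$ has at most $N_k$ pairwise disjoint islands.
\end{proposition}

\begin{proof}
Let $Y_1,\dots,Y_r$ be disjoint islands. For small $\eta>0$, the compact sets $U_i=T(Y_i,\eta)$ are disjoint and $U_i\cap\cZ(g)=Y_i$. Hence $|g|\ge\delta_0$ on every $\partial U_i$, for some $\delta_0>0$. On the open set $\{\partial_1g\ne0\}$, define
\[
\Phi=\Bigl(g,\frac{\partial_2g}{\partial_1g},\dots,\frac{\partial_kg}{\partial_1g}\Bigr).
\]
By Sard's theorem there are $\delta\in(0,\delta_0)$ and $a=(a_2,\dots,a_k)$ such that $\pm\delta$ are regular values of $g$ and $(\pm\delta,a)$ are regular values of $\Phi$.

The compact set $\{x\in U_i\colon|g(x)|\le\delta\}$ has nonempty interior and avoids $\partial U_i$. On it, the function $x_1+a_2x_2+\dots+a_kx_k$ attains its maximum and minimum at two distinct boundary points. At each of them $g=\pm\delta$, and $(1,a)$ is a multiple of $\nabla g$ by Lagrange's rule. This gives $2r$ points at which $\partial_1g\ne0$ and one of the two systems
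\[
g\mp\delta=0,\qquad \partial_jg-a_j\partial_1g=0\quad(2\le j\le k)
\]
holds. At such a point, the Jacobian matrix of the system is that of $\Phi$ with its last $k-1$ rows multiplied by $\partial_1g$, so it is invertible. Theorem~\ref{thm:khovanskii} gives $2r\le2N_k$.
\end{proof}

\section{Tubular neighbourhoods of Pfaffian sets}\label{sec:tubular}
Up to Section~\ref{subsec:formula}, no Pfaffian or smooth structure is involved.

\subsection{Adding a segment}
For a compact set $A\subset\R^n$ and a linear subspace $E\subseteq\R^n$, put
\[
\mu_E(A)=\int_{E^\perp}b_0\bigl(A\cap(y+E)\bigr)\dd y\in[0,\infty].
\]
Thus $\mu_{\{0\}}(A)=\vol A$. For convex $A$, the number $\mu_E(A)$ is the volume of the projection of $A$ to $E^\perp$.

All our integrands have the form $x\mapsto b_0(A\cap(x+S))$ with $S$ closed, and such functions are Borel. Indeed, the value is at least $m$ exactly when there are $m$ disjoint finite unions of rational open balls that cover $A\cap(x+S)$, while no $m-1$ of them do. There are countably many choices, and an open set $U$ covers $A\cap(x+S)$ exactly when $x$ is outside the closed set $(A\setminus U)+(-S)$.

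The first lemma is the beginning of the Mayer--Vietoris sequence.

\begin{lemma}\label{lem:cut}
Compact sets $Y,Y'\subset\R^n$ satisfy $b_0(Y)+b_0(Y')\le b_0(Y\cup Y')+b_0(Y\cap Y')$.
\end{lemma}

\begin{proof}
The space $H^0(Y)$ of locally constant real functions on $Y$ has dimension $b_0(Y)\in\N\cup\{\infty\}$. The map $H^0(Y)\oplus H^0(Y')\to H^0(Y\cap Y')$, $(\varphi,\varphi')\mapsto\varphi-\varphi'$, has kernel isomorphic to $H^0(Y\cup Y')$. Now compare dimensions.
\end{proof}

\begin{lemma}[Segment inequality]\label{lem:segment}
For every compact $A\subset\R^n$, linear subspace $E$ and vector $v$,
\[
\mu_E(A+[0,v])\le\mu_E(A)+\dist(v,E)\,\mu_{E+\R v}(A).
\]
Equality holds if $A$ is convex.
\end{lemma}

\begin{proof}
If $v\in E$, each section of $A+[0,v]$ is the corresponding section of $A$ plus $[0,v]$. It therefore has no more components, and equally many if $A$ is convex.

Let $v\notin E$. The translates $y+E$ are uniquely written as $z+tv+E$ with $z\in(E+\R v)^\perp$ and $t\in\R$, and $\mathrm dy=\dist(v,E)\dd t\dd z$. Fix $z$, and for a closed interval $J$ let $A_J=A\cap(z+Jv+E)$. The section of $A+[0,v]$ by $z+tv+E$ is the image of the slab $A_{[t-1,t]}$ under projection along $v$, so it has at most $b_0(A_{[t-1,t]})$ components. It thus suffices to prove
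\begin{equation}\label{eq:slab}
\int_\R b_0(A_{[t-1,t]})\dd t\le\int_\R b_0(A_{\{t\}})\dd t+b_0(A_\R),
\end{equation}
and then to multiply by $\dist(v,E)$ and integrate over $z$.

Cut the compact set $A_\R$ successively at the levels $t+j$, $j\in\Z$, of which only finitely many meet it. By Lemma~\ref{lem:cut}, the cut at $t+j$ raises the total number of components of the pieces by at most $b_0(A_{\{t+j\}})$. Hence
\[
\sum_{j\in\Z}b_0(A_{[t+j-1,t+j]})\le\sum_{j\in\Z}b_0(A_{\{t+j\}})+b_0(A_\R).
\]
Integration over $t\in[0,1]$ gives~\eqref{eq:slab}.

If $A$ is convex, all these sets are convex, so the projection preserves $b_0$. Both sides of~\eqref{eq:slab} then vanish if $A_\R=\varnothing$, and otherwise equal one plus the length of the interval $\{t\colon A_{\{t\}}\ne\varnothing\}$.
\end{proof}

\subsection{A Steiner inequality for compact sets}
Consider a zonotope $Z=[0,v_1]+\dots+[0,v_r]$. For $I\subseteq\{1,\dots,r\}$, let $E_I$ be the span of the $v_i$ with $i\in I$, and let $\nu_I$ be the $|I|$-dimensional volume of the parallelepiped they generate. Thus $\nu_\varnothing=1$ and $\nu_{I\cup\{j\}}=\nu_I\dist(v_j,E_I)$ for $j\notin I$. In particular, $\nu_I=0$ unless $\dim E_I=|I|$.

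\begin{corollary}\label{cor:zonotope}
For compact $A\subset\R^n$ and $t>0$,
\[
\vol(A+tZ)\le\sum_{I}t^{|I|}\nu_I\,\mu_{E_I}(A),
\]
with equality if $A$ is convex.
\end{corollary}

\begin{proof}
This is trivial for $r=0$. For $r\ge1$, apply the statement for $v_1,\dots,v_{r-1}$ to the set $A+[0,tv_r]$, and then apply Lemma~\ref{lem:segment} to each term.
\end{proof}

\begin{theorem}[Steiner inequality]\label{thm:steiner}
Let $A\subseteq B(p,\rho)$ be compact and $m_0,\dots,m_n\in\N$. Suppose that for every linear subspace $E$ we have $b_0(A\cap(y+E))\le m_{\dim E}$ for almost all $y\in E^\perp$. Then for every $\varepsilon>0$,
\[
\vol T(A,\varepsilon)\le\omega_n\rho^n\sum_{k=0}^n\binom nk m_k\Bigl(\frac\varepsilon\rho\Bigr)^k .
\]
\end{theorem}

\begin{proof}
We may assume that $B=B(p,\rho)$ is the unit ball at the origin. The integral $\int_{S^{n-1}}|\langle x,\xi\rangle|\dd\xi$ is a positive constant times $\|x\|$, and its Riemann sums converge uniformly in $x\in S^{n-1}$. For each $\eta>0$ there are therefore vectors $v_1,\dots,v_r$ with
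\[
\|x\|\le\tfrac12\sum_{i}|\langle x,v_i\rangle|\le(1+\eta)\|x\|\qquad(x\in\R^n).
\]
The middle term is the support function of $\sum_i[-v_i/2,v_i/2]$. So a translate of $Z=\sum_i[0,v_i]$ lies between $B$ and $(1+\eta)B$.

The hypothesis gives $\mu_E(A)\le m_{\dim E}\,\mu_E(B)$. Put $c_k=\sum_{|I|=k}\nu_I\,\mu_{E_I}(B)$. Corollary~\ref{cor:zonotope}, applied to $A$ and to $B$, shows that
\[
\vol T(A,\varepsilon)\le\vol(A+\varepsilon Z)\le\sum_{k=0}^nm_kc_k\varepsilon^k,
\qquad
\vol(B+tZ)=\sum_{k=0}^nc_kt^k .
\]
As $\eta\to0$, the last polynomial tends to $\omega_n(1+t)^n$ for every $t>0$. Its degree is at most $n$, so $c_k\to\omega_n\binom nk$.
\end{proof}

Equality holds for $A=B(p,\rho)$ with $m_0=\dots=m_n=1$, so none of the coefficients $\binom nk$ can be lowered.

\subsection{Localisation}
Intersecting a set with a ball may create many components. Adjoining the boundary sphere joins up all those that reach it.

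\begin{lemma}\label{lem:local}
Let $V\subseteq\R^n$ be closed, let $B=B(p,\rho)$, and put $A=(V\cap B)\cup\partial B$.
\begin{enumerate}
\item If $H$ is a $k$-flat and $V\cap H$ has at most $N$ pairwise disjoint islands, then $b_0(A\cap H)\le N+2$ for $k=1$, and $b_0(A\cap H)\le N+1$ for $k\ge2$.
\item If $K\supseteq B(0,\varepsilon)$ is compact and convex, then
\[
\vol\bigl(T(V,\varepsilon)\cap B\bigr)\le\vol(A+K)-\bigl(\vol(B+K)-\vol B\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Partition $A\cap H$ into finitely many nonempty compact sets. Those that miss $\partial B$ are islands of $V\cap H$. At most $b_0(\partial B\cap H)$ of them meet $\partial B$, and this number is at most $2$ for $k=1$ and at most $1$ for $k\ge2$.

(2) We show that $A+K$ contains the disjoint sets $T(V,\varepsilon)\cap B$ and $(B+K)\setminus B$. A point $x$ of either set lies in $x'+K$, with $x'\in V$ in the first case and $x'\in B$ in the second. In both cases the segment from $x'$ to $x$ contains a point $a\in A$. Since $K$ is convex and contains $0$ and $x-x'$, it contains $x-a$.
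\end{proof}

\subsection{The Pfaffian tube formula}\label{subsec:formula}

\begin{theorem}\label{thm:main}
Let $f\colon\R^n\to\R$ be Pfaffian of format $(\alpha,\beta,s)$ and not identically zero, and let $V=\cZ(f)$. For $X$ uniform in $B(p,\rho)$, $\varepsilon>0$ and $u=\varepsilon/\rho$,
\[
\prob\{\dist(X,V)\le\varepsilon\}\le nu+\sum_{k=1}^n\binom nkN_ku^k
\le C_{\alpha,\beta,s,n}\bigl[(1+(\alpha+\beta)u)^n-(1+u)^n\bigr],
\]
with $N_k$ as in~\eqref{eq:Nk} and $C_{\alpha,\beta,s,n}$ as in~\eqref{eq:C}.
\end{theorem}

\begin{proof}
Let $A$ be as in Lemma~\ref{lem:local}; it is a null set. The restriction of $f$ to any flat has format $(\alpha,\beta,s)$. By Proposition~\ref{prop:islands} and Lemma~\ref{lem:local}(1), Theorem~\ref{thm:steiner} applies to $A$ with
\[
m_0=0,\qquad m_1=N_1+2,\qquad m_k=N_k+1\quad(k\ge2).
\]
Lemma~\ref{lem:local}(2) with $K=B(0,\varepsilon)$ now gives
\[
\prob\{\dist(X,V)\le\varepsilon\}\le\sum_{k=1}^n\binom nkm_ku^k-\bigl[(1+u)^n-1\bigr]=nu+\sum_{k=1}^n\binom nkN_ku^k .
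\]
Write $C=C_{\alpha,\beta,s,n}$. Comparing~\eqref{eq:C} with~\eqref{eq:Nk} shows that $2N_k\le CD^k$ for $1\le k\le n$. Since $N_1\ge1$, the bound just obtained is at most
\[
2\sum_{k=1}^n\binom nkN_ku^k\le C\sum_{k=1}^n\binom nk(Du)^k(1+u)^{n-k}=C\bigl[(1+(D+1)u)^n-(1+u)^n\bigr],
\]
and $D+1=\alpha+\beta$.
\end{proof}

This completes the proof of~\eqref{eq:LL}.

\begin{remark}
Some input like Theorem~\ref{thm:khovanskii} is unavoidable. For $n=1$ and $\varepsilon\to0$, the bound~\eqref{eq:LL} says that $f$ has at most $2N_1$ zeros, which is Khovanskii's bound up to a factor of two.
\end{remark}

\subsection{Pfaffian sets of higher codimension}

\begin{corollary}\label{cor:codim}
Let $f_1,\dots,f_l\colon\R^n\to\R$ have format $(\alpha,\beta,s)$ with a common chain and $\beta\ge2$. Suppose that their common zero set $V$ has Hausdorff dimension at most $n-c$, where $1\le c\le n$. With $X$ and $u$ as above,
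\[
\prob\{\dist(X,V)\le\varepsilon\}\le\sum_{k=c}^n\binom nkN_{k+1}(\alpha,2\beta,s)\,u^k(1+u)^{n-k}.
\]
\end{corollary}

\begin{proof}
Put $R=\rho+\varepsilon$ and $A=V\cap B(p,R)$, so that $T(V,\varepsilon)\cap B(p,\rho)\subseteq T(A,\varepsilon)$. We apply Theorem~\ref{thm:steiner} in $B(p,R)$. If $\dim E<c$, the projection of $V$ to $E^\perp$ is a null set, so we can take $m_k=0$ for $k<c$. For a $k$-flat $H$, the set $A\cap H$ is the projection of the compact zero set in $H\times\R$ of
\[
g(x,t)=\sum_if_i(x)^2+\bigl(\|x-p\|^2+t^2-R^2\bigr)^2 .
\]
This function has format $(\alpha,2\beta,s)$, so Proposition~\ref{prop:islands} allows $m_k=N_{k+1}(\alpha,2\beta,s)$.
\end{proof}

\section{Tubular neighbourhoods of shallow networks}\label{sec:networks}
Let $\sigma(t)=(1+\econst^{-t})^{-1}$, and consider a network with one hidden layer of width $w\ge1$,
\begin{equation}\label{eq:network}
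f(x)=d_0+\sum_{i=1}^wd_i\,\sigma(\langle a_i,x\rangle+\theta_i),\qquad d_i,\theta_i\in\R .
\end{equation}
As in~\cite{LL26}, we assume that there are positive integers $q$ and $L$ with $qa_i\in\Z^n$ and $\|qa_i\|_\infty\le L$ for all $i$.

\subsection{A bound linear in the width}
Coordinate sections of $\cZ(f)$ are algebraic in exponential coordinates. If we enclose the $\varepsilon$-ball in a cube, Corollary~\ref{cor:zonotope} involves no other sections.

\begin{theorem}\label{thm:network}
Let $f\not\equiv0$ be as in~\eqref{eq:network} and $V=\cZ(f)$. For $X$ uniform in $B(p,\rho)$ and $\varepsilon>0$,
\[
\prob\{\dist(X,V)\le\varepsilon\}\le4n^{3/2}Lw\,\frac\varepsilon\rho .
\]
\end{theorem}

\begin{proof}
Put $y_j=\econst^{-x_j/q}$ and write $qa_i=\kappa_i-\lambda_i$ with $\kappa_i,\lambda_i\in\{0,\dots,L\}^n$. The $i$-th sigmoid equals $y^{\lambda_i}/(y^{\lambda_i}+\econst^{-\theta_i}y^{\kappa_i})$. Clearing the positive denominators, as in~\cite[Proposition~4.6]{LL26}, turns $f$ into a polynomial $P(y)$ of degree at most $Lw$ in each variable.

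Let $H$ be a $k$-flat parallel to a coordinate subspace. The substitution maps $H$ homeomorphically onto the open positive orthant of $\R^k$. It maps islands of $V\cap H$ to islands of the zero set in $\R^k$ of a restriction of $P$, which has format $(1,kLw,0)$. By Proposition~\ref{prop:islands}, there are at most $(kLw)^k$ pairwise disjoint ones.

Let $A$ and $B$ be as in Lemma~\ref{lem:local}, and let $K=[-\varepsilon,\varepsilon]^n$, a translate of the sum of $n$ coordinate segments of length $2\varepsilon$. We have $\vol A=0$, and $\mu_E(B)=\omega_{n-k}\rho^{n-k}$ if $\dim E=k$. Lemma~\ref{lem:local} and Corollary~\ref{cor:zonotope}, the latter applied to $A$ and to $B$, give, with $u=\varepsilon/\rho$,
\[
\prob\{\dist(X,V)\le\varepsilon\}\le\frac{2\omega_{n-1}}{\omega_n}\,nu+\sum_{k=1}^n\binom nk(kLw)^k\,\frac{2^k\omega_{n-k}}{\omega_n}\,u^k .
\]
The mean of $|\xi_1|$ over $S^{j-1}$ is $2\omega_{j-1}/(j\omega_j)$, and it is at most $j^{-1/2}$ by the Cauchy--Schwarz inequality. Hence $2^k\omega_{n-k}/\omega_n\le n^{k/2}$. With $z=n^{3/2}Lwu$, the probability is therefore at most $z+\sum_{k=1}^nk^kz^k/k!$. We may assume $z\le1/4$, as the claim is trivial otherwise. Since $k^k/k!\le2\cdot3^{k-2}$ for $k\ge2$, the bound is at most $2z+2z^2/(1-3z)\le4z$.
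\end{proof}

\begin{remark}
Theorem~\ref{thm:network} implies the single-layer bounds of~\cite[Theorem~4.13, Corollaries~4.16 and~4.17]{LL26}, and its exponent of $w$ is optimal. To see the latter, take $f(x)=d_0+\sum_{i=1}^wd_i\sigma(x_1-i)$, so that $L=1$. The $w+1$ coefficients can be chosen, not all zero, so that $f$ vanishes on $w$ prescribed hyperplanes $x_1=t_1,\dots,x_1=t_w$. Then $f\not\equiv0$, because the sigmoids have distinct poles as rational functions of $\econst^{-x_1}$. If the hyperplanes pass close to $p$ and $u$ is small, the probability is at least $wu\,\omega_{n-1}/\omega_n$.
\end{remark}

\subsection{Robustness}
For a classifier with scores $F_1,\dots,F_m$, let $\Sigma$ be the set of inputs at which the largest score is attained more than once. The local condition number of~\cite{LL26} is $\mathcal C_p(x)=\|x-p\|/\dist(x,\Sigma)$.

\begin{corollary}
Suppose that each difference $F_i-F_j$, $i\ne j$, has the form~\eqref{eq:network} and is not identically zero. Let $X$ be uniform in a ball centred at $p$, or an isotropic Gaussian centred at $p$. Then for every $t>0$,
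\[
\prob\{\mathcal C_p(X)>t\}\le4\binom m2\frac{n^{3/2}Lw}{t}.
\]
\end{corollary}

\begin{proof}
We argue as in~\cite[Section~5]{LL26}. If $x\in B(p,\rho)$ and $\mathcal C_p(x)>t$, then $x$ is within $\rho/t$ of one of the $\binom m2$ sets $\cZ(F_i-F_j)$. Theorem~\ref{thm:network} gives the uniform case, with a bound independent of $\rho$. The Gaussian density is radial and decreasing, so it is a mixture of uniform densities on balls centred at $p$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
The binomial coefficients in the Pfaffian tube formula come from an inequality that holds for all compact sets, and the Pfaffian structure is needed only to count components. Two questions remain. The first is whether Theorem~\ref{thm:steiner} has an equally elementary analogue on the sphere, the setting of conic condition numbers~\cite{BCL08,BL23}, where Minkowski sums are not available. The second concerns networks with several hidden layers. By the proof of Theorem~\ref{thm:network}, a tube bound polynomial in the widths would follow from such a bound on the islands of coordinate sections of the zero set. We do not know one.

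\end{document}
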